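\documentclass[pra,twocolumn,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\>}{\rangle}
\newcommand{\<}{\langle}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\keff}{\kappa_{\rm eff}}
\newcommand{\Geff}{\Gamma_{\rm eff}}
\newcommand{\GR}{\Gamma_{\rm R}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\title{Cluster state build up with the fewest macroscopic fluorescence readings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Atom-cavity schemes for growing a cluster state of $n$ atoms use the cavity a number of times proportional to $n$. We show that fewer uses suffice, even if all atoms in the cavity see the same laser field. Many parity checks are encoded into the brightness of one collective fluorescence signal and separated again by classical decoding. For a fixed small error and a fixed small number of scattered photons per atom, the minimum number of fluorescence readings is of order $n/\log\min\{k,\eta C\}$. Here $k\le n$ is the number of atoms that fit into the cavity, $\eta$ is the detection efficiency and $C$ is the cooperativity. We give an explicit protocol and a matching lower bound for all adaptive protocols. Within the effective model of the fluorescence, a cavity that holds of order $n$ atoms also makes the total laser time independent of $n$.
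\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The one-way quantum computer of Raussendorf and Briegel \cite{oneway} moves all entangling operations of an algorithm into the preparation of a single resource, the cluster state. Since this state is known in advance, it can be assembled with operations that often fail, provided every failure is announced. Such assembly is possible at a cost proportional to the number of qubits \cite{Nielsen,BR,BK}.

Metz, Sch\"on and Beige \cite{MSB} proposed to announce the outcome with a macroscopic signal. Two laser-driven atoms are placed in an optical cavity. The brightness of the cavity output reveals how many of them are in $|1\>$, which realises the projections
\begin{eqnarray} \label{parity}
\proj_{-1} &=& |00\>\<00| \, , \nonumber \\
\proj_{0} &=& |01\>\<01| + |10\>\<10| \, , \nonumber \\
\proj_{+1} &=& |11\>\<11| \, .
\end{eqnarray}
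We call this measurement a {\em parity check}. Its odd outcome $\proj_0$ fuses two clusters, with an error of order $1/\eta C$ for detection efficiency $\eta$ and single-atom cooperativity $C$. The drawback named in Ref.~\cite{MSB} is the slow transport of atoms. Each check needs its own loading of the cavity.

Later work improved the individual operation. There are now heralded gates with integrated error detection \cite{Borregaard,Grinkemeyer}, deterministic multi-qubit gates \cite{Jandura}, and an experimental fusion of graph states in a cavity \cite{Thomas}. The number of operations has remained linear in the size $n$ of the cluster. Indeed, we see below that pair gates, pair checks, multi-atom parity measurements, multiply controlled phase gates and GHZ gates all need to be applied of order $n$ times. General constructions with uniform global Ising gates also use a linear number \cite{Rajakumar,Wetering}. Smaller counts are known if the hardware distinguishes the qubits, through programmable couplings \cite{BMN} or a separate drive frequency for each pair \cite{Kendall,Lupo}. We assume no such ability.

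That a single collective measurement can create more than one ebit is known from atomic ensembles. Di Lisi and M{\o}lmer \cite{DiLisi} found about $\frac12\log_2 k$ ebits between two samples of $k$ atoms, and Yu {\em et al.} \cite{Yu} used such measurements to prepare Dicke states. This entanglement resides in collective variables. The question is whether it can be turned into bonds between chosen atoms, and how much of it survives spontaneous emission.

Here we answer this question up to constant factors. We call one loading of the cavity, with one laser pulse, a {\em reading}. If a reading may involve up to $k$ atoms, the minimum mean number of readings for a cluster state is
\begin{eqnarray} \label{main1}
R_{\rm min} &=& \Theta \left( \frac{n}{\log k} \right)
\end{eqnarray}
in the absence of noise. With spontaneous emission and inefficient detection it is
\begin{eqnarray} \label{main2}
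R_{\rm min} &=& \Theta \left( \frac{n}{\log \min\{k,\eta C\}} \right) .
\end{eqnarray}
Precise statements follow in Section \ref{sec:cost}. For $k=n$, Eq.~(\ref{main1}) gives $n/\log n$ readings, and no other cavity operation that treats the atoms alike has a better scaling. We also show that any number of parity checks can share the same laser time, with an error per check that does not grow with their number.

The construction borrows two classical ideas. One is coin weighing \cite{ER,Lindstrom,CM}, where $m$ coins are identified with $O(m/\log m)$ weighings. The other is the separation of signals by Hadamard sign patterns, familiar from code-division multiplexing and spin decoupling \cite{Leung}. Our contribution is to make them act as coherent parity checks in the presence of spontaneous emission, and to prove that the resulting cost is optimal.

The paper has seven sections. Section \ref{sec:theory} sets up the model. Section \ref{sec:basic} explains how one signal carries many checks, and Section \ref{sec:perf} bounds their error. Cluster states are grown in Section \ref{sec:cluster}. The lower bounds are derived in Section \ref{sec:lower}, and Section \ref{sec:conc} concludes. One estimate is proved in Appendix \ref{app}.

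\section{Theoretical model} \label{sec:theory}

\subsection{Collective fluorescence}

Each atom has ground states $|0\>$ and $|1\>$ and an excited state $|2\>$ with decay rate $\Gamma$. The 1--2 transition couples to a laser with Rabi frequency $\Omega$ and to the cavity mode with strength $g$, both with detuning $\Delta$. The cavity decay rate is $\kappa$, and $C = g^2/\kappa\Gamma$. We write $\hat n_i = |1\>_{ii}\<1|$ and
\begin{eqnarray}
N &=& \sum_i \hat n_i \, ,
\end{eqnarray}
where the sum runs over the atoms in the cavity.

For large $\Delta$ the excited states can be eliminated. This leaves the coupling $-(\hbar g\Omega/2\Delta) N (b+b^\dagger)$ to the cavity mode $b$, a single-atom light shift which we take to be compensated, and a cavity shift $-g^2N/\Delta$. We assume $kg^2/\Delta \ll \kappa$ and pulses much longer than $1/\kappa$. The cavity amplitude then follows the atoms, $b = \ii (g\Omega/\Delta\kappa) N$, and
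\begin{eqnarray} \label{master}
\dot\rho &=& \keff \, {\cal D}[N]\rho + \GR \sum_i {\cal D}\big[ |0\>_{ii}\<1| \big]\rho \nonumber \\
&& + (\Geff - \GR) \sum_i {\cal D}[\hat n_i]\rho \, .
\end{eqnarray}
Here ${\cal D}[L]\rho = L\rho L^\dagger - \frac12\{L^\dagger L,\rho\}$ and
\begin{eqnarray} \label{rates}
\keff = \frac{\Omega^2 g^2}{\Delta^2\kappa} \, , ~~ \Geff = \frac{\Omega^2\Gamma}{4\Delta^2} = \frac{\keff}{4C} \, .
\end{eqnarray}
The rate $\GR \le \Geff$ belongs to Raman scattering into $|0\>$. Equation (\ref{master}) is the effective model of Ref.~\cite{MSB}, extended to many atoms that scatter independently into free space. All our results refer to this model.

A fraction $\eta$ of the cavity output is collected. Our protocol measures it by homodyne detection. If $N$ has a definite value $N(t)$, the suitably scaled photocurrent is \cite{WM}
\begin{eqnarray} \label{current}
\dd Y &=& N(t) \, \dd t + \frac{\dd W}{2\sqrt{\eta\keff}} \, ,
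\end{eqnarray}
with a Wiener process $W$. The noise does not grow with $N$, so neighbouring fluorescence levels remain equally easy to distinguish when the cavity is full.

\subsection{Protocols and their cost} \label{sec:cost}

In a reading, a chosen set of at most $k$ atoms evolves for a chosen time under Eq.~(\ref{master}), and the collected light is measured in any way. An {\em ideal} reading is a projective measurement of $N$. Between readings we allow arbitrary single-atom operations and measurements, assumed perfect. Spare atoms are available, all atoms start in a product state, and every choice may depend on earlier outcomes.

The target is the graph state $|G\>$ of a graph with $n$ vertices, degrees between $1$ and $D$, and edge set $E$. It is the joint $+1$ eigenstate of the operators
\begin{eqnarray}
K_v &=& \sigma_x^{(v)} \prod_{u:\, uv\in E} \sigma_z^{(u)} \, .
\end{eqnarray}
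Cluster states of every dimension are examples. A protocol has {\em error} $\epsilon$ if, in its output averaged over all outcomes, each $K_v$ equals $-1$ with probability at most $\epsilon$. We denote the number of readings by $R$ and the number of photons scattered into free space by $J$, and write $\mathbb{E}$ for mean values.

We prove the following for every such graph and all $2 \le k \le n$.
\begin{itemize}
\item[(a)] With ideal readings and $\epsilon=0$, the minimum of $\mathbb{E}R$ obeys Eq.~(\ref{main1}). The constants depend only on $D$.
\item[(b)] Fix $\epsilon>0$ with $\epsilon + h_2(\epsilon) \le 1/(16D^2)$, where $h_2$ is the binary entropy. There is a $C_0$ such that, for $\eta C\ge C_0$, the minimum of $\mathbb{E}R$ over protocols with error $\epsilon$ and $\mathbb{E}J \le \epsilon n$ obeys Eq.~(\ref{main2}). The constants, including $C_0$, depend only on $D$ and $\epsilon$.
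\end{itemize}

\section{Basic principle} \label{sec:basic}

\subsection{Weighing pairs of atoms}

Suppose that $m$ disjoint pairs await a parity check. Let $s_i \in\{-1,0,1\}$ be the number of atoms of pair $i$ in $|1\>$, minus one. The check (\ref{parity}) is the measurement of $s_i$.

A pair can enter a reading in three ways. If it is loaded as it is, it contributes $1+s_i$ to $N$. If a $\pi$-pulse exchanges $|0\>$ and $|1\>$ in both atoms before and after the reading, it contributes $1-s_i$. It can also stay outside. An ideal reading therefore measures any chosen sum
\begin{eqnarray} \label{sum}
\sum_i A_{ai} \, s_i \, , \qquad A_{ai} \in \{-1,0,1\} \, .
\end{eqnarray}
These sums commute with each other. None of them distinguishes $|01\>$ from $|10\>$ in any pair, so the lost light carries no such information either.

Now let $A$ be a matrix whose rows give the sums, and suppose that $s \mapsto As$ is one-to-one on $\{-1,0,1\}^m$. The joint eigenspaces of the sums are then those of $s_1,\dots,s_m$. Performing one reading per row is {\em exactly} the same operation as performing all $m$ checks.

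\subsection{More checks than readings} \label{sec:coins}

The matrix $A$ can have fewer rows than columns. We use a ternary version of the recursive constructions for coin weighing and adder channels \cite{CM,CW}. Starting from $A^{(0)}=(1)$, set
\begin{eqnarray} \label{rec}
A^{(j+1)} &=& \begin{pmatrix} A^{(j)} & A^{(j)} & A^{(j)} & I \\ A^{(j)} & -A^{(j)} & 0 & 0 \\ A^{(j)} & 0 & -A^{(j)} & 0 \end{pmatrix} .
\end{eqnarray}
To decode, split $s$ into parts $x_1,\dots,x_4$ according to the block columns. The three blocks of the result add up to $3A^{(j)}x_1 + x_4$. Reduction modulo 3 gives $x_4$, since its entries lie in $\{-1,0,1\}$. This yields $A^{(j)}x_1$, and the second and third blocks then yield $A^{(j)}x_2$ and $A^{(j)}x_3$. By induction, $s$ is determined.

The matrix $A^{(j)}$ has $3^j$ rows. Its number of columns obeys $m_{j+1}=3m_j+3^j$, and its number of non-zero entries obeys $\nu_{j+1}=7\nu_j+3^j$. Hence
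\begin{eqnarray} \label{sizes}
m_j = 3^j \Big( 1+\frac{j}{3} \Big) \, , \qquad \nu_j = \frac{5\cdot 7^j - 3^j}{4} \, .
\end{eqnarray}
The largest number of non-zero entries in a row changes from $w$ to $3w+1$ in each step. A reading thus involves at most $3^{j+1}-1$ atoms. For example, three readings of at most eight atoms perform four checks, and nine readings of at most 26 atoms perform fifteen.

We call $m_j$ pairs that are treated together a {\em block}. A {\em layer} of $m$ checks on disjoint pairs, filled up with spare atoms to a whole number of blocks, takes at most
\begin{eqnarray} \label{layer}
\frac{m}{1+j/3} + 3^j
\end{eqnarray}
readings. This saving applies to any growth strategy that is based on the check (\ref{parity}) and has many checks per layer.

\subsection{Optimised protocol} \label{sec:protocol}

Several blocks can share the same laser time. Let $q$ be a power of two and $H$ a $q\times q$ Hadamard matrix, i.e.~a matrix with entries $\pm1$ and orthogonal columns. The following protocol checks $q$ blocks, labelled by $b$. The case $q=1$ is the scheme above.
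\begin{enumerate}
\item For each pair, choose $\theta$ at random from $\{0,2\pi/3,4\pi/3\}$ and apply $\ee^{\ii\theta \hat n}$ to both of its atoms.
\item For each row $a$ of $A=A^{(j)}$, perform $q$ readings of duration $T/q$. In reading $l$, pair $i$ of block $b$ enters with the coefficient $H_{lb}A_{ai}$.
\item For each row and block, form the estimate (\ref{estimator}) below and round it to the nearest integer.
\item Decode each block as in Section \ref{sec:coins}. If this fails, report any fixed value.
\end{enumerate}
The protocol uses $3^jq$ readings of at most $q(3^{j+1}-1)$ atoms. Its laser time is $3^jT$, whatever the value of $q$.

\section{Performance analysis of the optimised protocol} \label{sec:perf}

Assume $\eta C\ge3$ and define
\begin{eqnarray} \label{delta}
T = \frac{10\ln(\eta C)}{\eta\keff} \, , \qquad \delta_j = 70 \cdot 7^j \, \frac{\ln(\eta C)}{\eta C} \, .
\end{eqnarray}
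Consider any input state and any $p$ of the pairs. We show that {\em the joint state of these pairs, their reported outcomes and all atoms outside the protocol differs from that after ideal checks by at most $p\,\delta_j$ in trace distance}. Moreover, each block scatters at most $\delta_j$ photons on average.

These bounds do not depend on $q$. This is not obvious, since the number of scattering events grows with $q$ and each event changes the signal that all blocks share.

\subsection{Reduction to a classical process}

Step 1 removes all coherence between different values of $s$ and has no effect on an ideal check. We may therefore assume that each pair starts with a definite $s_i$. It keeps a definite value throughout, since a scattering event either lowers its number of atoms in $|1\>$ by one or leaves that number unchanged.

On such states $N$ is definite. The term ${\cal D}[N]$ and the homodyne back action then do nothing, and the damping between scattering events only multiplies the state by a number. The rates at which a pair undergoes the two kinds of scattering depend only on its number of atoms in $|1\>$. The {\em history}, consisting of the photocurrent and of the times and kinds of the events in each pair, is thus a classical process whose law depends only on the initial $s$. Given the history, a pair without events is left untouched. Every other pair undergoes a trace-preserving operation of its own.

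Call a block {\em good} if none of its atoms scatters and all its rounded estimates are correct. The pairs of a good block undergo exactly the ideal check, and tracing out the other pairs does not alter their state. By the union bound, it suffices to show that for every initial $s$ a given block is good with probability at least $1-\delta_j$.

\subsection{Cross talk and detector noise}

Fix a row $a$ with $w$ non-zero entries and join its $q$ readings into one interval $[0,T]$. Let $c_b(t)=H_{lb}$ during reading $l$, so that
\begin{eqnarray} \label{ortho}
\frac1T\int_0^T c_b(t) \, c_{b'}(t) \, \dd t &=& \delta_{bb'} \, .
\end{eqnarray}
Let $U_b(t) = \sum_i A_{ai} s_{bi}(t)$, with $s_{bi}$ defined as if the $\pi$-pulses were undone. We wish to find $U_b(0)$. Block $b$ has $w + c_bU_b \le 2w$ loaded atoms in $|1\>$, and
\begin{eqnarray} \label{Nt}
N(t) &=& qw + \sum_b c_b(t) \, U_b(t) \, .
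\end{eqnarray}
A Raman event in block $b$ occurs at the rate $\GR(w+c_bU_b)$ and changes $U_b$ by $-c_b$. Therefore
\begin{eqnarray} \label{sde}
\dd U_b &=& -\GR \, (w c_b + U_b) \, \dd t + \dd M_b \, .
\end{eqnarray}
The $M_b$ are martingales. They are mutually uncorrelated, as no two blocks jump at the same time, and their variances grow at a rate of at most $2w\GR$. Integration gives
\begin{eqnarray} \label{sol}
\ee^{\GR t} U_b(t) &=& U_b(0) + f_b(t) + \int_0^t \ee^{\GR t'} \dd M_b(t') \, , ~~~
\end{eqnarray}
with the known function $f_b(t) = -w\GR\int_0^t \ee^{\GR t'} c_b(t') \, \dd t'$.

The estimate in step 3 is
\begin{eqnarray} \label{estimator}
\tilde U_b &=& \frac1T \int_0^T c_b(t) \Big[ \ee^{\GR t} \, (\dd Y - qw \, \dd t) \nonumber \\
&& \hspace*{1.6cm} - \sum_{b'} c_{b'}(t) f_{b'}(t) \, \dd t \Big] \, .
\end{eqnarray}
Inserting Eqs.~(\ref{current}), (\ref{Nt}) and (\ref{sol}) and using Eq.~(\ref{ortho}), we obtain
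\begin{eqnarray}
\tilde U_b &=& U_b(0) + X_b + Z_b \, .
\end{eqnarray}
The detector noise $Z_b$ is a centred Gaussian with variance at most $\ee^{2\GR T}/(4\eta\keff T)$. The cross talk is
\begin{eqnarray}
X_b &=& \sum_{b'} \int_0^T G_{bb'}(t') \, \ee^{\GR t'} \dd M_{b'}(t') \, , \nonumber \\
G_{bb'}(t') &=& \frac1T \int_{t'}^T c_b(t) \, c_{b'}(t) \, \dd t \, .
\end{eqnarray}
The numbers $G_{bb'}(t')$ are the coefficients, in the orthonormal system $\{c_{b'}\}$, of the function $c_b$ cut off below $t'$. Bessel's inequality gives $\sum_{b'} G_{bb'}(t')^2 \le 1 - t'/T$. Hence $X_b$ has mean zero and
\begin{eqnarray} \label{cross}
\mathbb{E} X_b^2 &\le& w \, \GR T \, \ee^{2\GR T} \, .
\end{eqnarray}
All $q$ blocks together thus produce no more cross talk than a constant times the scattering probability of one block.

We may assume $\delta_j<1$. Then $\Geff T = 2.5\ln(\eta C)/(\eta C) < 1/28$, and so $\ee^{2\GR T} < 5/4$. The rounding is correct if $|X_b|$ and $|Z_b|$ are both below $1/4$. Chebyshev's inequality and the Gaussian tail bound give
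\begin{eqnarray}
{\rm Pr} \big( |X_b| \ge \tfrac14 \big) &\le& 20 \, w \, \Geff T \, , \nonumber \\
{\rm Pr} \big( |Z_b| \ge \tfrac14 \big) &\le& \ee^{-\eta\keff T/10} = \frac{1}{\eta C} \, .
\end{eqnarray}
The mean number of photons scattered by block $b$ during this row is at most $2w\Geff T$. These bounds hold whatever happened in earlier rows. Summing over the rows, the block fails to be good with probability at most
\begin{eqnarray}
22 \, \nu_j \, \Geff T + \frac{3^j}{\eta C} &\le& \delta_j \, ,
\end{eqnarray}
where we used $\nu_j \le \frac54 7^j$. Its mean number of scattered photons is at most $2\nu_j\Geff T \le \delta_j$. This proves both claims.

\section{Cluster state growth} \label{sec:cluster}

It remains to build $|G\>$ from $O(n)$ checks that are arranged in few layers. We use the redundant encoding of Browne and Rudolph \cite{BR} and the idea of spare qubits from Nielsen \cite{Nielsen}. The arrangement below is chosen to keep the proof short, and its constants are not optimised.

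\subsection{Fusion of encoded vertices}

A vertex is stored in several atoms, with logical states $|0\dots0\>$ and $|1\dots1\>$. The following rules hold up to known Pauli operations on the vertices involved and their neighbours. We correct these immediately.

Measuring $\sigma_x$ on one atom of a vertex with at least two atoms removes that atom and leaves the graph unchanged. Measuring $\sigma_z$ on the atoms of a vertex deletes the vertex and its edges.

Next, let $u$ and $u'$ be non-adjacent vertices with no common neighbour and at least two atoms each. A {\em fusion attempt} is a check in the $\sigma_x$ basis on one atom of each. An even outcome measures $\sigma_x$ on both atoms and only removes them. The odd outcome has probability $\frac12$, because $\sigma_x\otimes\sigma_x$ anticommutes with the product of $\sigma_z$ on the checked atom and another atom of $u$, which stabilises the state. After an odd outcome we measure $\sigma_z$ on both atoms, with results $y,y'\in\{0,1\}$. The combined operation is
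\begin{eqnarray}
\<y,y'| \, \tfrac12 (1-\sigma_x\otimes\sigma_x) &=& \tfrac12 \big( \<y,y'| - \<\bar y,\bar y'| \big) \, , ~~~~
\end{eqnarray}
where the bar denotes the opposite bit. It fixes the parity of the two logical values. Hence it merges $u$ and $u'$ into one vertex with the neighbours of both.

Fix an integer $\ell$. A {\em link} is a pair of adjacent vertices $u'$ and $v'$ with $2\ell+1$ atoms each. To make one, note that a check between an atom of a vertex and a fresh atom in $(|0\>+|1\>)/\sqrt2$ is odd with probability $\frac12$, and then adds the fresh atom to the vertex. Grow one vertex to $2\ell+2$ atoms in this way. A Hadamard gate on one of them turns it into an adjacent vertex, to which we add $2\ell$ atoms. One such {\em trial} takes $4\ell+1$ checks and succeeds with probability $p_\ell = 2^{-(4\ell+1)}$.

Initially no vertex of $G$ is present. A present vertex has $\ell+1$ atoms. Given a link, we insert a missing edge $uv$ as follows.
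\begin{enumerate}
\item If $u$ is absent, let $u'$ take its place. Otherwise make up to $\ell$ fusion attempts between $u$ and $u'$, stopping at the first success.
\item If all $\ell$ attempts fail, delete $u$ and let $u'$ take its place.
\item Treat $v$ and $v'$ in the same way, and reduce both vertices to $\ell+1$ atoms.
\end{enumerate}
Afterwards the edge $uv$ is always present. Each end is replaced in step 2 with probability at most $2^{-\ell}$, and then loses at most $D-1$ other edges. Edges without common vertices can be inserted in parallel. At the very end, every vertex is reduced to one atom.

\subsection{Growth with ideal readings} \label{sec:ideal}

Choose the smallest $\ell$ with $2^\ell\ge4D$ and proceed in rounds. Let $L_t$ be the number of missing edges after $t$ rounds. In the next round we select a maximal set of missing edges without common vertices, which has at least $L_t/2D$ elements. For each selected edge we make one trial, and we insert the edge if the trial succeeds.

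An insertion gains one edge and loses on average at most $2(D-1)2^{-\ell}\le\frac12$ edges. Therefore
\begin{eqnarray}
\mathbb{E} L_{t} &\le& \Big( 1 - \frac{p_\ell}{4D} \Big)^t \, |E| \, .
\end{eqnarray}
The protocol stops when $L_t=0$, and its output is then exactly $|G\>$. A round has at most $5\ell+1$ layers and at most $6\ell+1$ checks per selected edge. The mean number of checks is thus at most $(6\ell+1)\sum_t\mathbb{E}L_t = O(n)$. The mean number of rounds is at most $\sum_t\min\{1,\mathbb{E}L_t\} = O(\log n)$.

Let $j$ be the largest integer with
\begin{eqnarray} \label{jchoice}
3^{j+1}-1 \le k \, , \qquad 3^j \le \sqrt n \, .
\end{eqnarray}
One of these conditions fails for $j+1$, and since $k\le n$ this implies $k<9^{j+1}$. Applying Eq.~(\ref{layer}) to each layer, we find
\begin{eqnarray}
\mathbb{E} R = O \Big( \frac{n}{j+1} + \sqrt n \, \log n \Big) = O \Big( \frac{n}{\log k} \Big) \, .
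\end{eqnarray}
This is the upper bound in statement (a).

\subsection{Growth at finite cooperativity} \label{sec:finite}

Now choose $\ell$ with $3D^2 2^{-\ell}\le\epsilon/2$. Divide the edges greedily into $2D-1$ classes, each without common vertices, and treat the classes one after the other. Every edge receives $\lceil \ell/p_\ell\rceil$ trials and is inserted once, if one of them succeeds. Nothing is repaired, and a vertex that is absent at the end is represented by a spare atom. We fix the places of all checks in advance and fill unused places with spare atoms. The protocol then has a bounded number of layers with $O(n)$ checks each.

Suppose first that the checks are ideal. For a given edge, the probability that all trials fail or that one of its ends is replaced is at most $3\cdot2^{-\ell}$. If this happens at none of the at most $D^2$ edges that touch a neighbour of $v$, then $v$ has the correct neighbours and $K_v=1$. The error is therefore at most $\epsilon/2$.

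Next, implement the layers with the protocol of Section \ref{sec:protocol} for $q=1$. Replace them by ideal layers one at a time, starting with the last. The ideal protocol has bounded depth, and each of its steps involves only the atoms and classical records of one edge, its ends and their neighbours. After any layer, the final distribution of $K_v$ thus depends on the reduced state of a bounded number of atoms and records. By Section \ref{sec:perf}, each replacement changes this distribution by at most a constant times $\delta_j$. Hence there is a constant $K$, depending only on $D$ and $\epsilon$, such that
\begin{eqnarray} \label{errors}
{\rm Pr}(K_v=-1) \le \frac{\epsilon}{2} + K\delta_j \, , \qquad \mathbb{E}J \le K n \, \delta_j \, .
\end{eqnarray}

Let $j$ be the largest integer that satisfies Eq.~(\ref{jchoice}) and $7^j\le\sqrt{\eta C}$. Then $\delta_j \le 70\ln(\eta C)/\sqrt{\eta C}$, so $K\delta_j\le\epsilon/2$ once $\eta C$ exceeds a constant $C_0$. The maximality of $j$ gives $\min\{k,\eta C\}<49^{j+1}$. With Eq.~(\ref{layer}), we obtain
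\begin{eqnarray}
R = O \Big( \frac{n}{j+1} + \sqrt n \Big) = O \Big( \frac{n}{\log\min\{k,\eta C\}} \Big) \, . ~~
\end{eqnarray}
This is the upper bound in statement (b).

Finally, suppose that the cavity holds a sufficiently large constant multiple of $n$ atoms. We then take for $q$ the smallest power of two that covers a whole layer. The padding at most doubles the number of blocks, and the bounds of Section \ref{sec:perf} are unchanged. Each layer now takes the laser time $3^jT$. For $j=0$, the entire state is grown in the laser time
\begin{eqnarray} \label{time}
T_{\rm total} &=& O \Big( \frac{\ln(\eta C)}{\eta\keff} \Big) \, ,
\end{eqnarray}
compared with a time of order $n/\eta\keff$ for successive two-atom checks. For $n\ge\eta C$ and the largest $j$ with $7^j\le\sqrt{\eta C}$, we obtain $R=O(n/\log\eta C)$ together with a laser time that is still independent of $n$.

\section{Optimality} \label{sec:lower}

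\subsection{Entanglement of the target}

For a division $\alpha$ of the vertices into two sides, let $E_\alpha(\psi)$ be the entanglement entropy of a pure state $\psi$, in bits. For $|G\>$ it equals the rank $r_\alpha$, modulo 2, of the adjacency matrix between the two sides \cite{HEB}. We claim that, for any decomposition of an output with error $\epsilon\le\frac12$ into pure states $\psi$,
\begin{eqnarray} \label{target}
\mathbb{E} \, E_\alpha(\psi) &\ge& r_\alpha - n \, h_2(\epsilon) \, .
\end{eqnarray}
To see this, apply a uniformly random product of the $K_v$. This changes neither $E_\alpha(\psi)$ nor the error. The average state $\rho$ becomes diagonal in the joint eigenbasis of the $K_v$, so its entropy obeys $S(\rho)\le nh_2(\epsilon)$. Each basis state has entanglement $r_\alpha$, so the reduced state $\rho_1$ of one side obeys $S(\rho_1)\ge r_\alpha$. The concavity of the conditional entropy gives $\mathbb{E}E_\alpha(\psi)\ge S(\rho_1)-S(\rho)$, which proves Eq.~(\ref{target}).

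Now select edges of $G$ one at a time. After each choice, discard all edges that touch a neighbour of one of its ends. At most $2D^2$ edges disappear in each step, so we select at least $n/4D^2$ edges. No other edge connects their ends. Those selected edges that cross $\alpha$ therefore give an identity submatrix of the adjacency matrix. For a uniformly random division, each crosses with probability $\frac12$, and the mean rank is
\begin{eqnarray} \label{rbar}
\bar r &\ge& \frac{n}{8D^2} \, .
\end{eqnarray}

\subsection{The limit set by the atom number}

Here we allow far more than fluorescence readings. One use of the cavity may be {\em any} quantum operation on at most $k$ qubits, with classical outcomes, such that the map for each outcome commutes with all permutations of the loaded atoms. This includes arbitrary global pulses, cavity-mediated gates, measurements and identical noise on all atoms.

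Divide the loaded atoms into two groups of $k_1$ and $k_2$ atoms. The Choi operator of the map for one outcome is a positive operator on $(\mathbb{C}^4)^{\otimes k_1}\otimes(\mathbb{C}^4)^{\otimes k_2}$. It commutes with the permutations within each group. By Schur--Weyl duality \cite{FH},
\begin{eqnarray}
(\mathbb{C}^4)^{\otimes k_1} &=& \bigoplus_\mu {\cal U}_\mu\otimes{\cal V}_\mu \, ,
\end{eqnarray}
where the ${\cal V}_\mu$ are inequivalent irreducible representations of the permutation group and the ${\cal U}_\mu$ are irreducible representations of $U(4)$. Weyl's formula for $\dim{\cal U}_\mu$ has six factors, each at most $k+1$. Schur's lemma shows that the Choi operator is a direct sum of positive operators on ${\cal U}_\mu\otimes{\cal U}_{\mu'}$, tensored with the identity on ${\cal V}_\mu\otimes{\cal V}_{\mu'}$. It is therefore a sum of projectors onto vectors of Schmidt rank at most $(k+1)^6$, with positive weights. These vectors are Kraus operators of the map.

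Assign every atom, including the spare ones, independently at random to one of two sides. Follow the protocol along the above Kraus operators, and finally measure all atoms that are not part of the output. Single-atom operations do not increase the Schmidt rank, so every branch ends with $E_\alpha(\psi)\le6R\log_2(k+1)$.

The protocol does not know the assignment. The resulting division $\alpha$ of the vertices is thus uniform and independent of the run, even if the output atoms are chosen adaptively. For each $\alpha$ the branches decompose the same average output. Averaging Eq.~(\ref{target}) over $\alpha$ gives
\begin{eqnarray} \label{lowerk}
\mathbb{E} R &\ge& \frac{\bar r - n \, h_2(\epsilon)}{6\log_2(k+1)} \, .
\end{eqnarray}
Together with Eq.~(\ref{rbar}), this completes the proof of statement (a).

The same argument gives $\mathbb{E}R=\Omega(n)$ whenever the Kraus operators of each use have bounded operator Schmidt rank. This covers all two-atom operations, parity projections on any number of atoms, multiply controlled phase gates, and the GHZ gate $\exp(\ii\pi N^2/2)$. None of them can reach the scaling (\ref{main1}) for growing $k$.

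\subsection{The limit set by the cooperativity} \label{sec:coop}

We return to fluorescence readings, but again allow more than our protocol needs. The number of loaded atoms is unlimited. Each atom may be driven with its own real amplitude $\lambda_i\Omega$, constant during a reading. Then $N=\sum_i\lambda_i\hat n_i$, and the scattering rates of atom $i$ are multiplied by $\lambda_i^2$. The collected light of all readings may be stored and processed jointly.

The difficulty is that an entangled input can have a very large variance of $N$, so that one reading reveals many bits. We therefore need a quantity whose growth can be checked on product states alone. Regard each atom as one party and all collected light as one further party, and define
\begin{eqnarray}
\|\psi\|_\otimes &=& \inf \Big\{ \sum_a \|\phi_a\| \, : \, \psi=\sum_a\phi_a \Big\} \, ,
\end{eqnarray}
where the $\phi_a$ are product vectors. This is the projective tensor norm, a known measure of entanglement \cite{Regula}. We use it much as the stabiliser extent is used to count non-Clifford gates \cite{extent}. Across any division it is at least the sum of the Schmidt coefficients. Since the R\'enyi entropy of order $\frac12$ exceeds the von Neumann entropy, a unit vector obeys
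\begin{eqnarray} \label{renyi}
\log_2 \|\psi\|_\otimes^2 &\ge& E_\alpha(\psi) \, .
\end{eqnarray}

We follow the protocol along pure-state trajectories, by also recording the scattered photons and measuring the lost light. Let $V_\gamma$ be the Kraus operators of one reading, where $\gamma$ denotes these extra records and $J_\gamma$ the number of scattered photons. Sums over $\gamma$ include integrals. In Appendix \ref{app} we prove that every product vector $\phi$ obeys
\begin{eqnarray} \label{key}
\sum_\gamma 2^{-J_\gamma} \, \|V_\gamma\phi\|_\otimes^2 &\le& B \, \|\phi\|^2 \, , \nonumber \\
B &\equiv& 16\sqrt{1+\eta C} \, .
\end{eqnarray}
The square root of the left-hand side is a seminorm in $\phi$. The triangle inequality therefore extends Eq.~(\ref{key}) to all vectors,
\begin{eqnarray} \label{key2}
\sum_\gamma 2^{-J_\gamma} \, \|V_\gamma\psi\|_\otimes^2 &\le& B \, \|\psi\|_\otimes^2 \, .
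\end{eqnarray}
An operation on one party maps product vectors to product vectors. It obeys the same inequality with $B=1$ and $J_\gamma=0$.

The left-hand side of Eq.~(\ref{key2}) is the mean of $2^{-J_\gamma}\|\psi'\|_\otimes^2$ over the normalised states $\psi'$ after the reading. By Jensen's inequality, the mean of
\begin{eqnarray}
\log_2\|\psi\|_\otimes^2 - J - R\log_2B
\end{eqnarray}
cannot increase in any step of the protocol. It is zero at the start. If the number of steps is unbounded, we truncate the protocol and use Fatou's lemma, which applies because $\log_2\|\psi\|_\otimes^2\ge0$. After measuring the light and all leftover atoms, Eqs.~(\ref{target}) and (\ref{renyi}) give, for every division $\alpha$,
\begin{eqnarray} \label{lowerC}
\mathbb{E} R &\ge& \frac{r_\alpha - n\,h_2(\epsilon) - \mathbb{E}J}{\frac12\log_2(1+\eta C) + 4} \, .
\end{eqnarray}
Each ebit of the cluster must be paid for. A scattered photon pays for at most one, and a reading for at most $\frac12\log_2(1+\eta C)+4$. The leading term has the form of the Shannon capacity of a Gaussian channel with signal-to-noise ratio $\eta C$.

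Some division has $r_\alpha\ge\bar r$. Under the assumptions of statement (b), the numerators in Eqs.~(\ref{lowerk}) and (\ref{lowerC}) are then at least $n/16D^2$. The larger of the two bounds is of the order given in Eq.~(\ref{main2}). This completes the proof of statement (b).

\section{Conclusions} \label{sec:conc}

We have determined, up to constant factors, how many macroscopic fluorescence readings are needed to build a cluster state, or any graph state of bounded degree. The two-atom scheme of Ref.~\cite{MSB} and later pair gates need of order $n$ uses of the cavity. Encoding many parity checks into one signal reduces this to $n/\log\min\{k,\eta C\}$. No operation that treats the loaded atoms alike improves the dependence on $k$. Neither individually chosen real laser amplitudes nor joint processing of the collected light improves the dependence on $\eta C$.

The gain concerns the number of loadings and the laser time, and it has a price. Our error bound per check, Eq.~(\ref{delta}), exceeds the two-atom error of Ref.~\cite{MSB} by a factor of order $7^j\ln(\eta C)$. The saving of readings grows only logarithmically, and our constants are far from optimal. The protocol also assumes equal couplings and a known Raman rate. Finally, Eq.~(\ref{master}) requires each reading to last longer than $1/\kappa$. In a given cavity the number of blocks that share their laser time is therefore limited to $q\ll\kappa T$. Beyond that size, Eq.~(\ref{time}) turns into a $q$-fold reduction of the laser time.

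Two questions remain open. One is the exact constant in Eq.~(\ref{main2}). The other is whether the same scaling can be reached when the couplings differ from atom to atom by a fixed, unknown amount.

\appendix

\section{Proof of the bound for one reading} \label{app}

Here we prove Eq.~(\ref{key}) for a reading of duration $\tau$ and a product vector $\phi$ of unit norm.

We first determine the Kraus operators. Let $\omega$ list which atoms scatter, when, and through which channel. The corresponding operator $L_\omega$ is a product of single-atom operators. The operator $F_\omega = L_\omega^\dagger L_\omega$ is a diagonal product operator, and $\sum_\omega F_\omega=1$.

Given $\omega$, a component with the initial eigenvalue $y$ of $N$ emits coherent light of amplitude $\sqrt{\keff}\,[y-y_\omega(t)]$. Here $y_\omega(t)$ is the sum of the $\lambda_i$ over the Raman events before time $t$. All amplitudes are real, and the part $y_\omega(t)$ is a displacement of the light that does not depend on $y$. We measure the lost light in the quadrature that carries no signal. This multiplies the atomic state by $\ee^{\ii\vartheta N}$ with a random angle $\vartheta$, which is a product of single-atom unitaries. By the polar decomposition, $L_\omega$ differs from $F_\omega^{1/2}$ by another such product.

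Unitaries on single parties do not change $\|\cdot\|_\otimes$. We therefore have to bound $\sum_\omega 2^{-J_\omega}\|V\phi_\omega\|_\otimes^2$, where
\begin{eqnarray}
\phi_\omega = F_\omega^{1/2}\phi \, , \qquad V = \sum_y \Pi_y\otimes|\chi_y\> \, .
\end{eqnarray}
The $\Pi_y$ are the spectral projectors of $N$, and $|\chi_y\>$ is the coherent state with amplitude $y\sqrt{\eta\keff\tau}$. Note that $\phi_\omega$ is a product vector.

Let $\mu_\omega$ be the mean of $N$ in the normalised state $\phi_\omega$. For real $y$, define
\begin{eqnarray}
u(y) &=& \frac{1}{2\cosh\beta y} \, , \qquad \beta^2 = \frac{\Geff\tau}{8} \, , \nonumber \\
u(y-\mu_\omega) \, |\chi_y\> &=& \int \frac{\dd\theta}{2\pi} \, \ee^{\ii\theta y} \, |\zeta_\theta\> \, .
\end{eqnarray}
The second line defines the Fourier transform $|\zeta_\theta\>$. Since $u(y)(\ee^{\beta y}+\ee^{-\beta y})=1$, we have
\begin{eqnarray}
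V\phi_\omega &=& \sum_\pm \int \frac{\dd\theta}{2\pi} \, \ee^{\ii\theta N} \phi_\omega^\pm \otimes |\zeta_\theta\> \, , \nonumber \\
\phi_\omega^\pm &\equiv& \ee^{\pm\beta(N-\mu_\omega)} \phi_\omega \, .
\end{eqnarray}
Every term under the integral is a product vector. With $I = \int\|\zeta_\theta\|\,\dd\theta/2\pi$, it follows that
\begin{eqnarray} \label{split}
\|V\phi_\omega\|_\otimes^2 &\le& 2I^2 \big( \|\phi_\omega^+\|^2 + \|\phi_\omega^-\|^2 \big) \, .
\end{eqnarray}

To bound $I$, we use $\|\partial_y\chi_y\|^2=\eta\keff\tau$ and $\<\chi_y|\partial_y\chi_y\>=0$. Parseval's identity gives
\begin{eqnarray}
I_0 &\equiv& \int \frac{\dd\theta}{2\pi} \, \|\zeta_\theta\|^2 = \frac{1}{2\beta} \, , \nonumber \\
I_2 &\equiv& \int \frac{\dd\theta}{2\pi} \, \theta^2 \|\zeta_\theta\|^2 = \frac{\beta}{6} + \frac{\eta\keff\tau}{2\beta} \, .
\end{eqnarray}
The Cauchy--Schwarz inequality with the weight $c^2+\theta^2$ yields $I^2\le(c^2I_0+I_2)/2c$. Choosing $c^2=I_2/I_0$, as in Carlson's inequality \cite{Carlson}, and using Eq.~(\ref{rates}), we obtain
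\begin{eqnarray} \label{Ibound}
I^2 \le \sqrt{I_0I_2} = \sqrt{\tfrac{1}{12} + 8\eta C} \, .
\end{eqnarray}
The duration of the reading has dropped out.

It remains to show that, for both signs,
\begin{eqnarray} \label{tilt}
\sum_\omega 2^{-J_\omega} \|\phi_\omega^\pm\|^2 &\le& 1 \, .
\end{eqnarray}
The sum factorises over the atoms, so it suffices to consider one atom. Let $p$ be its population of $|1\>$, and set $x=\lambda^2\Geff\tau$ and $t=2\beta|\lambda|=\sqrt{x/2}$.

The atom scatters with probability $p(1-\ee^{-x})$. In this case $F_\omega$ is proportional to $|1\>\<1|$ and the exponential in $\phi_\omega^\pm$ equals one. These records contribute at most $\frac12p(1-\ee^{-x})$.

The atom does not scatter with probability $p_0=1-p+p\ee^{-x}$, and its population is then $p'=p\ee^{-x}/p_0$. The variable $z=\pm(\hat n-p')$ has mean zero and variance at most $p'$, and $|z|\le1$. The power series shows that $\ee^{tz}\le1+tz+z^2(\ee^t-1-t)$. This record therefore contributes at most $p_0+(\ee^t-1-t)\,p\,\ee^{-x}$.

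The two contributions add up to at most one if $\ee^t-1-t\le\frac12(\ee^x-1)$. This holds because $t\le\frac14+t^2$, so that
\begin{eqnarray}
\ee^t-1-t \le \frac{t^2}{2} \, \ee^t \le \frac{x}{4} \, \ee^{1/4} \, \ee^{x/2} \le \frac{\ee^x-1}{2} \, .
\end{eqnarray}
The last step uses $x\le2\sinh(x/2)$. This proves Eq.~(\ref{tilt}). Combining it with Eqs.~(\ref{split}) and (\ref{Ibound}), we find
\begin{eqnarray}
\sum_\omega 2^{-J_\omega}\|V\phi_\omega\|_\otimes^2 \le 4\sqrt{\tfrac{1}{12}+8\eta C} \le B \, ,
\end{eqnarray}
which is Eq.~(\ref{key}).

\end{document}
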